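\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{The Optimal Exponent for Testing Coverage Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given subsets $A_1,\dots,A_m$ of a weighted universe, the associated \emph{coverage function} sends $T\subseteq[m]$ to the weight of $\bigcup_{j\in T}A_j$. Chakrabarty and Huang asked whether a value oracle can be efficiently tested for being a coverage function. For Hamming distance, their lower bound is conditional on a conjecture and is at most $2^{O(\sqrt m)}$.

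We determine the exponent of the query complexity for every distance $\eps$ that tends to zero, however slowly or quickly. If $\eps\ge2^{-o(m)}$, the answer is $2^{(1/2+o(1))m}$. For each $\eta>0$, a constant distance already forces $2^{(1/2-\eta)m}$ queries. At distance $2^{-\alpha m}$ the answer is $2^{(c(\alpha)+o(1))m}$, for an explicit function $c$ that rises from $1/2$ to $1$. The lower bounds are unconditional and allow adaptivity and two-sided error. A single nonadaptive one-sided tester matches all of them.
\end{abstract}

\section{Introduction}

A set function $f:2^{[m]}\to\R$ is a \emph{coverage function} if there are a finite universe $U$ with nonnegative weights and sets $A_1,\dots,A_m\subseteq U$ such that $f(T)$ is the weight of $\bigcup_{j\in T}A_j$. These functions are among the basic examples of submodular functions, and they are a standard model for valuations in combinatorial auctions. Since $U$ can be exponentially large, algorithms usually see $f$ only through a value oracle.

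Say that $f$ is \emph{$\eps$-far} if it differs from every coverage function on at least $\eps2^m$ sets. An \emph{$\eps$-tester} is a randomized algorithm that accepts coverage functions and rejects $\eps$-far functions, each with probability at least $2/3$. Let $Q(m,\eps)$ be the least worst-case number of value queries made by an $\eps$-tester. Chakrabarty and Huang \cite{CH} showed that polynomially many queries suffice to test the subclass in which $|U|$ is polynomial. We study the unrestricted problem.
\begin{quote}\emph{How much of a set function must one read to tell whether it is a coverage function or far from one?}\end{quote}

Let $H$ be the binary entropy function, take logarithms to base $2$, and put $\alpha_0=1-H(1/3)\approx0.082$. Define the continuous nondecreasing function
\[
c(\alpha)=\begin{cases}
\text{the }\kappa\in[\frac12,\frac23]\text{ with }H(\kappa)=1-\alpha,&0\le\alpha\le\alpha_0,\\
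\alpha+\log\frac32,&\alpha_0\le\alpha\le\frac13,\\
H(\alpha),&\frac13\le\alpha\le\frac12,\\
1,&\frac12\le\alpha\le1.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $\eta>0$ there are $\eps_0>0$ and $m_0$ such that, whenever $m\ge m_0$ and $\eps=2^{-\alpha m}\in[2^{-m},\eps_0]$,
\[2^{(c(\alpha)-\eta)m}\le Q(m,\eps)\le2^{(c(\alpha)+\eta)m}.\]
\end{theorem}

\begin{corollary}
For every $\eta>0$ there is a constant $\eps>0$ with $Q(m,\eps)\ge2^{(1/2-\eta)m}$ for all large $m$. If $\eps\to0$ and $\eps\ge2^{-o(m)}$, then $Q(m,\eps)=2^{(1/2+o(1))m}$.
\end{corollary}

The upper bound (Theorem~\ref{thm:upper}) holds for all $\eps$. For the lower bound, Section~\ref{sec:hard} turns any down-closed family with a certain rigidity property into a pair of hard distributions, and Section~\ref{sec:rigid} constructs such families. Most of the work goes into the case of constant distance. Our $\eps_0$ depends on $\eta$, so we leave open whether the exponent is exactly $1/2$ at one fixed distance.

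\paragraph{Related Work}
The closest work is \cite{CH}. It constructs a function for which every certificate of non-coverage has size at least $2^k$, and measures its distance by the fraction of negative $W$-coefficients (defined below). It also shows that this notion is incomparable with Hamming distance. The function is proved far in Hamming distance only for $k=o(\sqrt m)$, and only under a conjecture on zeros of multilinear polynomials. The resulting bound is for one-sided testers. We neither use nor settle that conjecture.

Seshadhri and Vondr\'ak \cite{SV} test submodularity with $(1/\eps)^{O(\sqrt m\log m)}$ queries, and Palit and Yoshida \cite{PY} recently proved a lower bound of $2^{\Omega(\sqrt m)}$. Theorem~\ref{thm:main} shows that coverage is much harder to test than submodularity, as \cite{CH} expected. For bounded functions in $\ell_p$ distance, both properties can be tested with constantly many queries \cite{BB}. Deciding whether a partial function extends to a coverage function is NP-complete \cite{BK}. The standard tools that we borrow are credited where they are used.

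\subsection{The $W$-transform and Multilinear Polynomials}

We identify points of a Boolean cube with sets, write $x^S=\prod_{i\in S}x_i$, and denote uniform probability measures by $\mu$. Every real function on a cube has a unique expansion $h=\sum_Sh_Sx^S$. The \emph{monomials} of $h$ are the sets $S$ with $h_S\ne0$. For $x$ disjoint from $D$, let $\partial_Dh(x)=\sum_{D'\subseteq D}(-1)^{|D\setminus D'|}h(x\cup D')$. If $D,O,I$ are disjoint, the function $y\mapsto\partial_Dh(O\cup y)$ on $2^I$ has, at $S\subseteq I$, the coefficient
\begin{equation}\label{eq:restrict}
\sum_{O'\subseteq O}h_{D\cup O'\cup S}.
\end{equation}

For a set function $f$, put $p_f(x)=f([m])-f([m]\setminus x)$ and let $w(S)$ be the coefficients of $p_f$. Then $w(\emptyset)=0$, and the other $w(S)$ are the \emph{$W$-coefficients} of \cite{CH}. If $f(\emptyset)=0$, then $f(T)=\sum_{S\cap T\ne\emptyset}w(S)$.

\begin{theorem}[\cite{CH}]\label{thm:char}
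A function $f$ is coverage if and only if $f(\emptyset)=0$ and $w(S)\ge0$ for all $S$.
\end{theorem}

\section{Testing General Coverage Functions}

A natural test samples a set $x$ and checks that $w(S)\ge0$ for all $S\subseteq x$. To analyze it, one would repair $f$ by deleting its negative coefficients. But this raises the total weight, and so may change almost every value of $f$. We therefore also check the prefix weights used in the reconstruction algorithm of \cite{CH}. For $0\le j\le m$ and $P\subseteq[j]$, let
\[
W_j(P)=\sum_{S:S\cap[j]=P}w(S)=\partial_Pp_f(\{j+1,\dots,m\}).
\]
Call $S$ \emph{sound} if for every $j\in[m]$, with $P=S\cap[j-1]$, both $W_j(P)$ and $W_j(P\cup\{j\})$ are nonnegative. Soundness of $S$ is determined by the values $p_f(Y\cup\{j+1,\dots,m\})$ for $Y\subseteq S$ and $0\le j\le m$.

\begin{center}\fbox{\begin{minipage}{.92\textwidth}
Procedure {\bf Test Coverage}
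\begin{enumerate}\itemsep0pt
\item Reject if $f(\emptyset)\ne0$.
\item Let $r$ be the least integer with $\mu\{x:|x|>r\}\le\eps/2$. Draw $t=\lceil4/\eps\rceil$ uniform sets and discard those of size above $r$. Let $\cD$ consist of all subsets of the remaining sets.
\item If $|\cD|>10\,\E|\cD|$, accept. Otherwise accept if and only if every $S\in\cD$ is sound.
\end{enumerate}
\end{minipage}}\end{center}

\begin{claim}\label{cl:sound}
If $f(\emptyset)=0$ and $f$ is $\eps$-far, then at least an $\eps$-fraction of the sets $x$ have an unsound subset.
\end{claim}
\begin{proof}
We may assume that some set is sound. The pairs $(j,P)$ form a binary tree in which the weight $W_j(P)$ of a node is the sum of the weights of its children. The root has weight $f([m])$, and the leaves have weights $w(S)$. Consider the union of the paths from the root to the sound leaves. The sound leaves and all nodes hanging off this union have nonnegative weight. Hence $\sum_{S\text{ sound}}w(S)\le f([m])$.

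Keep the coefficients of the sound sets, replace the others by zero, and add the slack in this inequality to the coefficient of $[m]$. This defines a coverage function $f'$ with $f'([m])=f([m])$. If all subsets of $x$ are sound, then $p_{f'}(x)=p_f(x)$, so $f'$ and $f$ agree at $[m]\setminus x$.
\end{proof}

\begin{theorem}\label{thm:upper}
For $\eps=2^{-\alpha m}$ with $0\le\alpha\le1$, {\bf Test Coverage} is a nonadaptive one-sided $\eps$-tester. It makes at most $2^{(c(\alpha)+o(1))m}$ queries, uniformly in $\alpha$.
\end{theorem}
\begin{proof}
Coverage functions are always accepted. By Claim~\ref{cl:sound} and Markov's inequality, an $\eps$-far function is rejected with probability at least $1-(1-\eps/2)^t-1/10>2/3$. The number of queries is at most $2+10(m+1)\E|\cD|$. Counting by samples, and then by subsets, gives
\[
\E|\cD|\le t2^{-m}\sum_{i\le r}\binom mi2^i
\qquad\text{and}\qquad
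\E|\cD|\le\sum_i\binom mi\min\{1,t2^{-i}\}.
\]
Suppose $\alpha\le\alpha_0$. The tail bound $\mu\{|x|\ge\beta m\}\le2^{(H(\beta)-1)m}$ for $\beta\ge1/2$ gives $r\le(c(\alpha)+o(1))m$. As $H(\beta)+\beta$ increases on $[0,2/3]$, the first bound has exponent at most $\alpha-1+H(c(\alpha))+c(\alpha)+o(1)=c(\alpha)+o(1)$.

The first bound is always at most $t(3/2)^m$, which covers $\alpha_0\le\alpha\le1/3$. For $1/3\le\alpha\le1/2$ use the second bound, since $H(\beta)+\min\{0,\alpha-\beta\}$ is largest at $\beta=\alpha$. For $\alpha\ge1/2$ use $|\cD|\le2^m$.
\end{proof}

\section{The Lower Bound}\label{sec:hard}

As in \cite{CH}, we hide negative coefficients on large sets behind huge positive coefficients on smaller sets. We confine all these coefficients to a carefully chosen family $V$. A repair can only increase the coefficients outside $V$, and this will force it to change many values.

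\begin{definition}
Let $V\subseteq2^{[n]}$ be down-closed and let $k\ge2$ be an integer. A function $h$ on $2^{[n]}$ is a \emph{repair} for $(V,k)$ if $h_S\ge0$ for all $S\notin V$, and $h_S>0$ for all $S\in V$ with $|S|\ge k$. The pair is \emph{$\rho$-rigid} if $\mu\{h\ne0\}\ge\rho$ for every repair $h$.
\end{definition}

By \eqref{eq:restrict}, rigidity is preserved when we add variables that occur in no set of $V$.

\begin{theorem}\label{thm:reduction}
Let $m$ be large, let $(V,k)$ be a $\rho$-rigid pair on $n\le m$ variables with $\rho>0$, and let $0\le a\le m-n$. Then
\[Q(m,2^{-a}\rho)\ge\frac{2^k}{100m^2}\binom{m-n}a-1.\]
\end{theorem}

In outline, the negative coefficients are attached to a secret $a$-subset of the other $m-n$ variables. It takes $2^k$ queries to obtain one linear measurement relevant to the secret, and about $\binom{m-n}a$ measurements to detect it.

\subsection{Two Distributions}

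Write points as $(x,y)$, where $x$ has $m-n$ coordinates and $y$ has $n$. Put
\[V^-=\{S\in V:|S|<k\},\qquad v(y)=\sum_{S\in V\setminus V^-}y^S,\qquad P(x)=\sum_{|X|=a}\xi_Xx^X.\]
In the {\sc Yes} case the $\xi_X$ are independent Gaussians of mean $m$ and variance $1$. In the {\sc No} case we also choose a uniform $a$-set $X^*$ and subtract $2m$ from $\xi_{X^*}$. For every $S\in V^-$ and every $x$, draw $\gamma_S(x)$ independently and uniformly from $[-\Lambda,\Lambda]$, where $\Lambda\ge2m$ will be very large. Define
\[
p(x,y)=P(x)v(y)+\sum_{S\in V^-}\bigl(\gamma_S(x)+2^{m+1+|x|}\Lambda\bigr)y^S,
\qquad f(T)=p([m])-p([m]\setminus T).
\]

\begin{lemma}\label{lem:far}
With probability $1-o(1)$, the function $f$ is coverage in the {\sc Yes} case, and is nonnegative and $2^{-a}\rho$-far in the {\sc No} case.
\end{lemma}
\begin{proof}
We have $f(\emptyset)=0$, and the $W$-coefficients of $f$ are the nonconstant coefficients of $p$. Each coefficient of $\gamma_S$ has absolute value at most $2^m\Lambda$, and $2^{|x|}=\sum_Xx^X$. So $p_{X\cup S}\ge2^m\Lambda$ whenever $S\in V^-$. With probability $1-o(1)$ every Gaussian is within distance less than $m$ of its mean. Assume this. The {\sc Yes} case then follows from Theorem~\ref{thm:char}.

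In the {\sc No} case, $-2m<\xi_{X^*}<0$. The negative coefficients sum to at least $-2m2^m$, and each element $i$ of a set with negative coefficient has $w(\{i\})\ge2^m\Lambda$. Thus $f\ge0$.

Let $f'$ be a coverage function with coefficients $w'$, and put $h(z)=f([m]\setminus z)-f'([m]\setminus z)$. The nonconstant coefficients of $h$ are $w'-w$. Hence $h_{X\cup S}\ge0$ for $S\notin V$. For $S\in V\setminus V^-$, we have $h_{X^*\cup S}>0$, and $h_{X\cup S}\ge0$ if $|X|>a$. By \eqref{eq:restrict}, the function $y\mapsto\partial_{X^*}h(x,y)$ is a repair for each $x$ disjoint from $X^*$. So at least a $\rho$-fraction of the subcubes with free coordinates $X^*$ contain a nonzero value of $h$. Each such subcube has $2^a$ points.
\end{proof}

\subsection{Indistinguishability}

The next lemma is a primal form of the certificate bound in \cite{CH}. Its proof is the usual algebraic argument for the Sauer--Shelah lemma \cite{Smo}.

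\begin{lemma}\label{lem:interp}
If $J\subseteq2^{[n]}$ and $|J|<2^k$, there are numbers $d_S(J)$ with $v(y)=\sum_{S\in V^-}d_S(J)y^S$ for all $y\in J$.
\end{lemma}
\begin{proof}
If $|S|\ge k$, some $Y\subseteq S$ is not of the form $y\cap S$ with $y\in J$. Then $y^Y\prod_{i\in S\setminus Y}(1-y_i)$ vanishes on $J$. This expresses $y^S$ on $J$ through proper subsets of $S$. Repeat, using that $V$ is down-closed.
\end{proof}

\begin{lemma}\label{lem:sim}
For large enough $\Lambda$, any algorithm making $s$ queries to $p$ can be simulated with at most $s/2^k$ queries to $P$, with total variation error at most $1/100$ in each of the two cases.
\end{lemma}
\begin{proof}
Fix $P$ and the algorithm's randomness, and assume no query is repeated. Call the points with a given $x$ a \emph{row}. The simulator samples $\gamma$ itself. It answers the first $2^k-1$ queries in row $x$ as though $P(x)=0$. Let $J_x$ be the set of $y$'s answered in this way. If another query arrives in that row, the simulator reads $P(x)$, puts
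\[\gamma'_S(x)=\gamma_S(x)-P(x)d_S(J_x),\]
and from then on answers in that row according to $(\gamma',P)$. For the analysis, define $\gamma'$ by the same formula in all other rows when the run ends. By Lemma~\ref{lem:interp}, the simulated transcript is exactly the true transcript for $(\gamma',P)$.

The map $\gamma\mapsto\gamma'$ is injective, because $\gamma'$ determines the transcript, hence the sets $J_x$, hence $\gamma$. It is a translation on each of finitely many pieces, so it preserves volume. It moves each coordinate by at most some $C$ that depends on $P$ but not on $\Lambda$ or the algorithm. The laws of $\gamma$ and $\gamma'$ are therefore within $(1+C/\Lambda)^{2^m}-1$ in total variation. Average over $P$ and let $\Lambda\to\infty$, using dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $N=\binom{m-n}a$ and suppose that a tester beats the bound. Its queries to $f$ can be answered by as many queries to $p$, plus one. Lemmas~\ref{lem:far} and~\ref{lem:sim} give an algorithm that makes at most $N/(100m^2)$ queries to $P$ and whose acceptance probabilities in the two cases differ by more than $1/4$.

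We exclude this by a standard argument from adaptive sensing \cite{ACD}. Fix the algorithm's randomness. Each query is a linear measurement of $\xi\in\R^N$. By Gram--Schmidt, we may assume that the measurement vectors $\phi_1,\phi_2,\dots$ are orthonormal in each run. Given the earlier answers, the $j$th answer is Gaussian with variance $1$. Its mean changes by $2m\phi_j(X)$ when we pass from {\sc Yes} to {\sc No} with $X^*=X$. The chain rule gives
\[\mathrm{KL}(\text{\sc Yes}\,\|\,\text{\sc No}_X)=2m^2\,\E_{\text{\sc Yes}}\sum_j\phi_j(X)^2\]
for the transcripts, in natural units. The average over $X$ is at most $1/50$. By Pinsker's inequality and convexity, the transcripts in the two cases are within total variation distance $1/10$, a contradiction.
\end{proof}

\section{Rigid Families and Hamming Distance}\label{sec:rigid}

We need two constructions. We state them, deduce the main theorem, and prove them in the subsections that follow.

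\begin{lemma}\label{lem:small}
For fixed $\kappa\in[1/2,2/3]$ there are $\rho$-rigid pairs on $n$ variables with $k\ge(\kappa-o(1))n$ and $\rho\ge2^{-(1-H(\kappa)+o(1))n}$.
\end{lemma}

\begin{lemma}\label{lem:const}
For every $\eta\in(0,1/10)$ there is $\rho>0$ such that, for all large $n$, there is a $\rho$-rigid pair on $n$ variables with $k\ge(1/2-3\eta)n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains. We may assume $\eta<1$. Note that $Q(m,\eps)$ is nonincreasing in $\eps$. Choose $\alpha_1>0$ with $c(\alpha_1)\le1/2+\eta/2$. Lemma~\ref{lem:const} for $\eta/10$, and Theorem~\ref{thm:reduction} with $n=m$ and $a=0$, give a constant $\eps_0$ with $Q(m,\eps_0)\ge2^{(1/2-\eta/2)m}$ for large $m$. This settles $\alpha\le\alpha_1$.

Now fix $\tau\in(0,1]$, $\kappa\in[1/2,2/3]$ and $\beta\in[1/3,1/2]$. Use Lemma~\ref{lem:small} in Theorem~\ref{thm:reduction}, with $n=\lfloor\tau m\rfloor$ and $a=\lfloor\beta(m-n)\rfloor$. We obtain $Q(m,2^{-(\alpha'+o(1))m})\ge2^{(c'-o(1))m}$, where
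\[(\alpha',c')=\tau\bigl(1-H(\kappa),\kappa\bigr)+(1-\tau)\bigl(\beta,H(\beta)\bigr).\]
Taking $\tau=1$ traces the first piece of the graph of $c$. Taking $\kappa=2/3$ and $\beta=1/3$ traces the second, and letting $\tau\to0$ approaches the third. The function $c$ is uniformly continuous, and constant beyond $1/2$. So there are $\zeta>0$ and finitely many such points for which every $\alpha\in[\alpha_1,1]$ has one with $\alpha'\le\alpha-\zeta$ and $c'\ge c(\alpha)-\eta/2$. This settles $\alpha\ge\alpha_1$.
\end{proof}

Both constructions use blocks of $b$ variables and a block degree $k_0$. For $\cB\subseteq\binom{[b]}{k_0}$, write
\[V(\cB)=\cB\cup\{S\subseteq[b]:|S|<k_0\}.\]
Both also use the linear case of zero-pattern counting (see \cite{RBG}).

\begin{fact}\label{fact:supports}
The vectors in a subspace of $\R^N$ of dimension at most $d$ have at most $\sum_{i\le d}\binom Ni$ different supports.
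\end{fact}
\noindent Indeed, view the coordinates as linear forms on the subspace. The set of those that vanish at a given vector is determined by any maximal independent subset of it.

\subsection{Proof of Lemma~\ref{lem:small}}

Let $b=\lfloor\sqrt n\rfloor$, $M=\lfloor n/b\rfloor$ and $k_0=\lfloor\kappa b\rfloor$. It suffices to work on $Mb$ variables. Consider the functions on $2^{[b]}$ with exactly $e\ge1$ nonzero values. There are at most $2^{be}$ choices for the positions of these values. By Fact~\ref{fact:supports}, each choice allows at most $2^{be}$ possibilities for the set of monomials of degree $k_0$.

Put each $k_0$-set in $\cB$ independently with probability $1/2$. A given family of more than $3be$ sets lies in $\cB$ with probability below $2^{-3be}$, and $\sum_{e\ge1}2^{-be}=o(1)$. Hence there is a $\cB$ with $|\cB|\ge\frac13\binom b{k_0}$ such that
\begin{equation}\label{eq:uncertainty}
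|\{S\in\cB:\ell_S\ne0\}|\le3b\,|\{x:\ell(x)\ne0\}|
\end{equation}
for every $\ell$ whose monomials lie in $V(\cB)$.

Take $V=V(\cB)^M$ and $k=Mk_0$. Let $h$ be a repair and $E=\{h\ne0\}$. Suppose $x$ contains a monomial $S\notin V$ of $h$, and choose a block on which the trace of $S$ is outside $V(\cB)$. Restrict $h$ to the subcube through $x$ in which this block is free. By \eqref{eq:restrict}, the coefficient of that trace is positive, so the subcube meets $E$. There are therefore at most $M2^b|E|$ such points $x$. Deleting all monomials outside $V$ gives a function $g$ with at most $(1+M2^b)|E|$ nonzero values.

Start with the table of values of $g$. One block at a time, replace the values along that block by the coefficients indexed by $\cB$. By \eqref{eq:uncertainty}, each step multiplies the number of nonzero entries by at most $3b$. The final table consists of the $h_S$ with $S\in\cB^M$, and these are all positive. Thus
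\[|E|\ge\frac{(|\cB|/3b)^M}{1+M2^b}=2^{(H(\kappa)-o(1))n}.\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:const}}

The preceding proof loses a factor in every block. To avoid this, we give each block a few control variables. They can select one of several families $\cB$ for the block, or switch the block off. The control variables are protected in the same way by fewer control variables, and so on. This cascade of expanders is modeled on those in coding theory \cite{Spi}. Given a repair that is almost everywhere zero, we descend the cascade and find a zero coefficient where the repair must have a positive one.

\paragraph{The families for one block.}
Fix $q\in(0,\eta)$ with $49(q/\eta)^\eta\le1/8$. Let $b=2^K$ be sufficiently large in terms of $\eta$, and put $k_0=\lfloor b/2-\sqrt{b/q}\rfloor$. A set $Z\subseteq2^{[b]}$ \emph{pins} $S$ in $\cB$ if $S\in\cB$ and $\ell_S=0$ for every $\ell$ that has monomials in $V(\cB)$ and vanishes on $Z$.

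\begin{claim}\label{cl:seeds}
There are families $\cB_\sigma\subseteq\binom{[b]}{k_0}$, for $\sigma\in\{0,1\}^K$, and nonnegative weights of total at most $48$ on the pairs $(\sigma,S)$ with $S\in\cB_\sigma$, with the following property. If $\mu(Z)\ge q$, the pairs for which $Z$ pins $S$ in $\cB_\sigma$ have weight at least $\mu(Z)$.
\end{claim}
\begin{proof}
Let $N=\binom b{k_0}=\Omega_q(2^b/\sqrt b)$, and fix $Z$ of measure $z\ge q$. For $|S|=k_0$, let $e_S$ be the class of $x^S$ in the space of functions on $Z$ modulo polynomials of degree below $k_0$. A set $S\in\cB$ is pinned if $e_S$ is outside the span of the other vectors of $\cB$.

We first show that the $e_S$ have rank at least $zN/2$, using standard monomials (see \cite{ARS}). Order all sets by size and then lexicographically. Call $S$ standard if $x^S$ is not, on $Z$, a combination of earlier monomials. There are exactly $|Z|$ standard sets. They form a down-closed family, since a relation for $S$ multiplied by $x_i$ is a relation for $S\cup\{i\}$. The density of a down-closed family in the layers of the cube is nonincreasing. The layers below $k_0$ have measure at most $q/4$ by Chebyshev's inequality. So at least $zN/2$ sets of size $k_0$ are standard, and their vectors are independent.

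Choose $\cX\subseteq\binom{[b]}{k_0}$ maximizing $|\cX|-(4/z)\operatorname{rank}\cX$. Comparison with the empty family gives $\operatorname{rank}\cX\le zN/4$. Hence the complement $\cC$ of $\cX$ has at least $zN/4$ members. Work from now on modulo the span of $\cX$. By maximality, a subspace of dimension $s$ contains $e_S$ for at most $4s/z$ sets $S\in\cC$.

Put $t=\lfloor q^2N/10^4\rfloor$. Draw $2t$ independent uniform $k_0$-sets, keep each draw with probability $1/2$, and let $\cB$ consist of the sets kept. Let $I$ index the draws that lie in $\cC$, so that $\E|I|\ge tz/2$. Whatever the earlier draws, a draw lies both in $\cC$ and in their span with probability at most $8t/(zN)$. The number of such draws is the dimension $d$ of the space of linear relations among the draws in $I$. Thus $d$ is stochastically dominated by a binomial variable of mean $16t^2/(zN)\le0.0032\,\E|I|$. By Chernoff bounds, except with probability $e^{-\Omega_q(N)}$,
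\[|I|\ge0.9\,\E|I|\qquad\text{and}\qquad d\le|I|/100.\]

Fix such draws. By Fact~\ref{fact:supports}, the relations have at most $2^{H(0.01)|I|}\le2^{0.09|I|}$ supports. So, except with probability $e^{-\Omega_q(N)}$, at least $2|I|/5$ draws of $I$ are kept and no support of size at least $|I|/5$ is kept entirely. The union of the supports of the relations among kept draws is itself the support of one such relation, namely a generic one. Therefore at least $|I|/5\ge tz/12$ kept draws occur in no such relation. They are distinct sets, and they are pinned in $\cB$.

Now choose $b$ families independently in this way. The probability that at least half of them fail for a given $Z$ is at most $2^be^{-\Omega_q(bN)}<2^{-2^b}$. So some choice has at least $btz/24$ pinned pairs for every $Z$ of measure $z\ge q$. Give each of the at most $2bt$ pairs weight $24/(bt)$.
\end{proof}

\paragraph{The construction.}
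Put $\theta=b^{-1/20}$ and $R=\lceil\sqrt b\rceil$. Bollob\'as \cite{Bol} showed that for all large $N$ there is a $4$-regular graph on $N$ vertices in which every set of $s\le N/2$ vertices has at least $0.4s$ outgoing edges. Such a set spans at most $1.8s$ edges. Fix $N_0$ so large that these graphs exist for $N\ge N_0$ and $e^{\theta N_0/4}\ge2$. Let $N_i=2^iN_0$ and $M=\lfloor n/((1+\eta)b)\rfloor$. Let $L$ be least with $N_L\ge(2K+1)M$. For large $n$ we have $N_L\le2(2K+1)M$.

The variables are divided into disjoint \emph{sites}, arranged in levels.
\begin{itemize}
\item Level $0$ has $N_0$ \emph{groups}, each consisting of one variable.
\item Level $i$, for $1\le i\le L$, has $N_i$ groups of $R$ variables. Put one of the graphs above on the groups of level $i-1$, and identify its $N_i$ edges with the groups of level $i$. The endpoints of an edge are its \emph{parents}.
\item Level $L+1$ has $M$ \emph{blocks} of $b$ variables. Each block has $2K+1$ parents in level $L$, shared with no other block. One is its \emph{skip parent}, and the others form $K$ pairs. A string $\sigma\in\{0,1\}^K$ selects one parent from each pair.
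\end{itemize}
This uses at most $bM+2RN_L\le(1+\eta)bM\le n$ variables, and we may ignore the rest. Let $V$ consist of the sets $S$ that obey the following rule at every site outside level $0$.
\begin{description}
\item[At a group:] $S$ contains at most one variable of the group, and none if $S$ meets a parent.
\item[At a block:] $S$ contains at most $k_0$ variables of the block, and none if $S$ meets the skip parent. For each $\sigma$, if $S$ meets all parents selected by $\sigma$, then its trace on the block lies in $V(\cB_\sigma)$.
\end{description}
Each rule is inherited by subsets, so $V$ is down-closed. Put $k=\lceil(1-2\eta)Mk_0\rceil$. For large $b$ and $n$ we have $k\ge(1/2-3\eta)n$.

Suppose that $h$ is a repair for $(V,k)$ and that $E=\{h\ne0\}$ has $\mu(E)<\rho$. We derive a contradiction when $\rho$ is small enough in terms of $b$ and $N_0$.

\paragraph{Few rules are violated.}
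A site is \emph{violated at $x$} if some monomial $S\subseteq x$ of $h$ breaks its rule. Call $x$ \emph{tame} if in every level at most a $\theta^2$-fraction of the sites are violated at $x$. Subsets of tame sets are tame. The point of the next claim is that its bound does not grow with the number of levels.

\begin{claim}\label{cl:tame}
The sets that are not tame have measure $O_b(\rho\log(1/\rho))$.
\end{claim}
\begin{proof}
The \emph{scope} of a site consists of its own variables and those of its parents. It has at most $2b$ variables, and the rule at the site depends only on the trace of $S$ on the scope. If the site is violated at $x$, then by \eqref{eq:restrict} the restriction of $h$ to the subcube through $x$ with free scope has a positive coefficient. So resampling the scope takes $x$ into $E$ with probability at least $2^{-2b}$.

Let $C_i$ be the set of $x$ at which some level among $1,\dots,i$ has more than a $\theta^2$-fraction of violated sites, with $C_0=\emptyset$. These sets are up-closed. Put $U_i=C_i\setminus C_{i-1}$. Choose $x$ uniformly, and obtain $x'$ by resampling the scope of a uniform site of level $i$. Since $x'$ is uniform,
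\[
\theta^22^{-2b}\mu(U_i)\le\Pr[x\in U_i,\ x'\in E]\le\mu(E\cap U_i)+\min\{\rho,\ \Pr[x\in U_i,\ x'\notin U_i]\}.
\]
The influences of a monotone $\pm1$-valued function are the absolute values of its degree-one Fourier coefficients. By Parseval and Cauchy--Schwarz, any $s$ of them sum to at most $\sqrt s$. For $i\le L$, the scopes in level $i$ cover at most $2bN_i$ variables, each at most four times. Applying the influence bound to $C_i$ and $C_{i-1}$ gives $\Pr[x\in U_i,x'\notin U_i]\le8\sqrt{2b/N_i}$. The $U_i$ are disjoint, so summing over $i$ yields
\[
\theta^22^{-2b}\mu(C_{L+1})\le2\rho+\sum_{i\ge1}\min\bigl\{\rho,\,8\sqrt{2b/2^i}\bigr\}=O_b(\rho\log(1/\rho)).\qedhere
\]
\end{proof}

\paragraph{Compressing a set of zeros.}
We use a weighted version of coordinatewise compression. Let $\Omega$ be a finite set and $\Sigma$ a finite set of \emph{labels}, with nonnegative weights of total at most $\omega$, where $\omega\ge1$. A \emph{scheme with threshold $\pi$} assigns to each $Z\subseteq\Omega$ with $\mu(Z)\ge\pi$ a set $\Gamma(Z)\subseteq\Sigma$ of weight at least $\mu(Z)$. We add a label $\bot$, and put $\Gamma(Z)=\{\bot\}$ if $0<\mu(Z)<\pi$, and $\Gamma(\emptyset)=\emptyset$.

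Let $Y$ be finite and $Z\subseteq\Omega^s\times Y$. For $j=1,\dots,s$ in turn, replace every fiber of the current set in direction $j$ by its image under $\Gamma$. Call the final set $Z^*\subseteq(\Sigma\cup\{\bot\})^s\times Y$.

\begin{claim}\label{cl:compress}
Suppose $s\le N$, $0<\pi<\delta<1$ and $\mu(Z)\ge2\bigl((\omega+\delta)(\pi/\delta)^\delta\bigr)^N$. Then some $\lambda\in(\Sigma\cup\{\bot\})^s$ with at most $\delta N$ entries $\bot$ satisfies
\[\mu\{y:(\lambda,y)\in Z^*\}\ge\frac{\mu(Z)}{2(\omega+\pi)^N}.\]
\end{claim}
\begin{proof}
Give $\bot$ weight $\pi$, and weigh tuples by products, using $\mu$ on $\Omega$ and $Y$. No step decreases the weight of the set, so $Z^*$ has weight at least $\mu(Z)$. Raising the weight of $\bot$ to $\delta$ shows that the strings with more than $\delta N$ entries $\bot$ have total weight at most $(\pi/\delta)^{\delta N}(\omega+\delta)^N\le\mu(Z)/2$. The other strings have total weight at most $(\omega+\pi)^N$. Average over them.
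\end{proof}

For blocks, Claim~\ref{cl:seeds} gives a scheme with $\omega=48$ and $\pi=q$, in which $\Gamma(Z)$ is the set of pinned pairs.

For groups, the labels are the pairs $(x,r)$ with $r\in x\subseteq[R]$, of weight $(1+\theta^2)2^{-R}/|x|$. Take $\omega=1+\theta^2$ and $\pi=\theta^2$. Put $(x,r)$ in $\Gamma(Z)$ if $x\in Z$ and no affine function vanishing on $Z$ depends on the variable $r$. To see that this is a scheme, recall that an affine function depending on $s\ge1$ variables vanishes on at most a $1/\sqrt s$ fraction of the cube \cite{Erd}. Applied to a generic affine function vanishing on $Z$, this shows that at most $\theta^{-4}$ variables $r$ are excluded. The sets with $|x|<R/4$ have measure at most $e^{-R/8}$. So, for $\mu(Z)\ge\theta^2$ and large $b$, the weight of $\Gamma(Z)$ is at least
\[(1+\theta^2)\bigl(\mu(Z)-e^{-R/8}\bigr)\bigl(1-4\theta^{-4}/R\bigr)\ge\mu(Z).\]

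\paragraph{The invariant.}
For each $i=0,\dots,L$ we find a function $g$ obtained from $h$ by deleting some monomials outside $V$, disjoint sets $D,O,F$ of variables in levels at most $i$, and a set $Z$ of assignments to the later levels, such that:
\begin{enumerate}
\item[(a)] $D\cup F\in V$, the set $F$ lies in level $i$, and $F$ meets all but at most $50\theta N_i$ groups of that level. Call the groups that it meets \emph{live}. Each contains exactly one variable of $F$.
\item[(b)] $\mu(Z)\ge e^{-\theta N_i}$, and $D\cup O\cup F\cup y$ is tame for every $y\in Z$.
\item[(c)] For every $u\subseteq F$, the function $g^u(y)=\partial_{D\cup u}g(O\cup y)$ vanishes on $Z$.
\end{enumerate}
For $i=0$, take $g=h$ and $D=O=\emptyset$, and let $F$ be all of level $0$. Let $Z$ consist of those $y$ for which $F\cup y$ is tame and $h(u\cup y)=0$ for all $u\subseteq F$. By Claim~\ref{cl:tame}, $\mu(Z)\ge1-2^{N_0}O_b(\rho\log(1/\rho))$. Choose the constant $\rho$ so that this is at least $1/2$.

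\paragraph{Processing the next level.}
Assume the invariant for some $i\le L$. Sort the points $y\in Z$ by the set of sites in level $i+1$ that are violated at $D\cup O\cup F\cup y$, and replace $Z$ by the largest class. Call a site of level $i+1$ \emph{active} if it is not violated for this class, and is either a group with a live parent or a block all of whose parents are live.

Delete from $g$ every monomial that breaks the rule at an active site. No such monomial is contained in $D\cup O\cup F\cup y$ with $y\in Z$, so (c) still holds. Next, fix the variables of the inactive sites of level $i+1$ so that the measure of $Z$ does not decrease, and add those fixed to $1$ to $O$. Now $Z\subseteq\Omega^s\times Y$, where the $s$ factors are the active sites and $Y$ describes the levels after $i+1$. By \eqref{eq:restrict},
\begin{equation}\label{eq:clean}
\text{if $S$ is a monomial of $g^u$, then $u\cup S$ obeys the rule at every active site.}
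\end{equation}

Compress $Z$ with the appropriate scheme. Each label at an active site \emph{demands} some variables of $F$, and carries one or two linear functionals on the functions $\ell$ of that site:
\begin{center}\begin{tabular}{lll}
label&demands the variable of $F$ in&functionals\\\hline
$\bot$ at a group&one fixed live parent&$\ell(\emptyset)$\\
$\bot$ at a block&the skip parent&$\ell(\emptyset)$\\
$(x,r)$&no parent&$\ell(x)$ and $\ell(x\setminus\{r\})$\\
$(\sigma,S)$&each parent selected by $\sigma$&$\ell_S$
\end{tabular}\end{center}

\begin{claim}\label{cl:null}
Let $(\lambda,y)\in Z^*$, and let $u\subseteq F$ contain all variables demanded by $\lambda$. Applying any one functional of $\lambda_j$ at each active site $j$ to $g^u(\cdot,y)$ gives zero.
\end{claim}
\begin{proof}
We prove the same statement after $j$ compression steps, with the remaining sites evaluated at their coordinates. For $j=0$ it is (c). For step $j$, fix a tuple of the new set, a set $u$ meeting its demands, and functionals for its first $j-1$ labels. Apply these functionals to $g^u$ and evaluate at all coordinates after the $j$th. This leaves a function $\ell$ of site $j$. By induction, $\ell$ vanishes on the nonempty fiber from which $\lambda_j$ arose. Now use \eqref{eq:clean}. If $\lambda_j=\bot$, then $\ell$ is constant, hence zero. If $\lambda_j=(x,r)$, then $\ell$ is affine, so $\ell(x\setminus\{r\})=\ell(x)=0$. If $\lambda_j=(\sigma,S)$, then the monomials of $\ell$ lie in $V(\cB_\sigma)$ and $S$ is pinned, so $\ell_S=0$.
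\end{proof}

\paragraph{A level of groups.}
Suppose $i<L$ and write $N=N_{i+1}=2N_i$. By tameness there were at most $2^{H(\theta^2)N}\le e^{\theta N/8}$ classes, so $\mu(Z)\ge e^{-5\theta N/8}$. For large $b$ we have $(1+\theta^2+\theta)\theta^\theta\le e^{-2\theta}$. Hence Claim~\ref{cl:compress} applies with $\delta=\theta$. It gives a string $\lambda$ with at most $\theta N$ entries $\bot$ for which $Z'=\{y:(\lambda,y)\in Z^*\}$ satisfies
\[\mu(Z')\ge\tfrac12e^{-5\theta N/8}(1+2\theta^2)^{-N}\ge e^{-\theta N}.\]
Let $u$ be the set of variables demanded by $\lambda$, so $|u|\le\theta N$, and put $D'=D\cup u$. Let $F'$ consist of the variables $r$ in those labels $(x,r)$ whose group has no parent meeting $u$. Obtain $O'$ from $O$ by adding $x\setminus F'$ for every label $(x,r)$ in $\lambda$. We check the invariant for $g,D',O',F',Z'$.

For (a), we have $D'\subseteq D\cup F\in V$. The set $F'$ has at most one variable per group and avoids the groups with a parent meeting $D'$, because $D$ lies in the levels before $i$. So $D'\cup F'\in V$. A group missed by $F'$ is violated, has no live parent, or has a parent meeting $u$. There are at most $\theta^2N$, $\;1.8\cdot50\theta N_i=45\theta N$, and $4\theta N$ groups of these kinds. The total is at most $50\theta N$.

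For (b), trace $(\lambda,y)\in Z^*$ backwards through the compression. Each label came from a nonempty fiber, and a label $(x,r)$ came from a fiber containing $x$. So some point of $Z$ has last coordinate $y$ and equals $x$ at every site labeled $(x,r)$. Thus $D'\cup O'\cup F'\cup y$ is a subset of a tame set.

For (c), each $\partial_{D'\cup u'}g(O'\cup y)$ with $u'\subseteq F'$ and $y\in Z'$ is a signed sum of values of $g^u$ that vanish by Claim~\ref{cl:null}.

\paragraph{The level of blocks.}
Finally let $i=L$. As $b$ is large, $\theta K$ is as small as we wish. The number of inactive blocks is therefore at most $\theta^2M+50\theta N_L\le\eta M$. There were at most $2^M$ classes, so $\mu(Z)\ge2^{-M}e^{-\theta N_L}\ge4^{-M}$. By the choice of $q$, Claim~\ref{cl:compress} applies with $N=M$ and $\delta=\eta$. Here $Y$ is a single point, so we obtain $\lambda\in Z^*$ with at most $\eta M$ entries $\bot$.

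Let $u$ be the set of variables demanded by $\lambda$. Let $S^*$ be the union of $D$, $u$ and the sets $S$ in all labels $(\sigma,S)$ of $\lambda$. There are at least $(1-2\eta)M$ such labels, so $|S^*|\ge k$. The set $S^*$ obeys the group rules because $D\cup u\in V$. At a block labeled $(\sigma,S)$, it meets exactly the parents selected by $\sigma$, and its trace is $S\in\cB_\sigma$. Its trace on every other block is empty. Hence $S^*\in V$.

Claim~\ref{cl:null} and \eqref{eq:restrict} now give
\[\sum_{O'\subseteq O}g_{S^*\cup O'}=0.\]
But $g$ is still a repair, since only monomials outside $V$ were deleted. So every term is nonnegative, and the term $g_{S^*}$ is positive. This contradiction shows that $(V,k)$ is $\rho$-rigid.\qed

\end{document}
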